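\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\Fp{\mathbb F_p}
\def\cA{\mathcal A}
\def\cP{\mathcal P}
\def\cL{\mathcal L}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\vf{\mathbf f}
\def\vX{\mathbf X}
\def\vW{\mathbf W}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Matrices of given rank modulo a prime]{On matrices of given rank modulo a prime with entries from small sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain an asymptotic formula for the number of $m\times n$ matrices of any given rank $r\ge2$ modulo a prime $p$ whose entries are values of non-constant polynomials on $[-H,H]$. This solves a problem of A.~Mohammadi, A.~Ostafe and I.~E.~Shparlinski. For $n\ge m>r$ such a formula cannot hold in general unless $H\gg p^{(n-r)/n}$. Our exponent is always less than three times this one, and is asymptotically equal to it whenever $m-r=o(n)$. The same formula holds for entries from arbitrary subsets of $\Fp$.
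\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let $n\ge m>r$ and let $\vf=(f_{i,j})$ be an $m\times n$ array of non-constant univariate polynomials. For a prime $p$ and an integer $H<p/2$, we write $L_{\vf,r}(H,p)$ for the number of choices of integers $x_{i,j}\in[-H,H]$ for which the matrix
\[
\left(f_{i,j}(x_{i,j})\right)_{1\le i\le m,\ 1\le j\le n}
\]
has rank $r$ over $\Fp$. Mohammadi, Ostafe and Shparlinski~\cite{MOS} introduced this quantity after its analogue over $\mathbb Z$ had arisen in the work of Blomer and Li~\cite{BlLi} on random diagonal forms.

The proportion of matrices of rank $r$ among all matrices over $\Fp$ is about $p^{-(m-r)(n-r)}$, so one expects that
\begin{equation}\label{eq:expect}
L_{\vf,r}(H,p)\sim \frac{(2H+1)^{mn}}{p^{(m-r)(n-r)}}.
\end{equation}
Proving such a formula is posed as an open problem in~\cite[Problem~2.10]{MOS}. The box cannot be too small. If all the $f_{i,j}$ are equal, then matrices with repeated rows give $L_{\vf,r}(H,p)\gg H^{nr}$, and so~\eqref{eq:expect} requires
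\begin{equation}\label{eq:necessary}
H\gg p^{(n-r)/n}.
\end{equation}
Our goal is to prove~\eqref{eq:expect} in a range close to~\eqref{eq:necessary}.

As usual, $U\ll V$ and $V\gg U$ mean $U=O(V)$. Implied constants may depend on $m$, $n$, the degrees of the polynomials and a parameter $\eps>0$.

\subsection{Previous results}
For $f_{i,j}(X)=X$, Ahmadi and Shparlinski~\cite[Theorem~9]{AhmShp} have proved~\eqref{eq:expect} with an error term which is nontrivial for
\begin{equation}\label{eq:AS}
H\ge p^{1-1/(2(m-r)(n-r)+2)+\eps}.
\end{equation}
In the same linear case El-Baz, Lee and Str\"ombergsson~\cite{ELS} have found the order of magnitude for all $H$. It agrees with~\eqref{eq:expect} exactly in the range~\eqref{eq:necessary}.

For general polynomials,~\eqref{eq:expect} is obtained in~\cite[Theorem~2.8]{MOS} for singular square matrices, that is, for $m=n=r+1\ge3$, provided that $H\ge p^{3/4+\eps}$. For other ranks~\cite[Theorem~2.7]{MOS} gives an upper bound. The asymptotic formulas of~\cite{AhmShp,MOS} rest on exponential sums along varieties. Extending them needs the absolute irreducibility of the rank varieties, which is also left open in~\cite[Remark~3.8]{MOS}.

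Determinants of matrices with entries from an arbitrary set have been studied in~\cite{Arut,KPSV,ShkShp,Vinh}. The asymptotic formula of Vinh~\cite{Vinh} applies to sets with more than $p^{n/(2n-1)}$ elements. The regime $n\to\infty$ is treated by quite different methods, see~\cite{LMN,NgWo}.

\subsection{Description of our results}
We prove~\eqref{eq:expect}, with a power saving, for every rank $r\ge2$ and all $H\ge p^{\vartheta+\eps}$. The exponent $\vartheta$ is less than $3(n-r)/n$, and it is $(1+o(1))(n-r)/n$ when $m-r=o(n)$. We use no property of polynomials except that they take each value a bounded number of times. The absolute irreducibility of the rank varieties is then a consequence of the count.

The main task is to bound the number of subspaces of $\Fp^m$ containing unusually many points of a Cartesian product. Over $\mathbb R$, bounds of this kind come from cell decompositions, see Solymosi and T\'oth~\cite{SoTo}. We start instead from the Szemer\'edi--Trotter theorem modulo $p$, recently proved by Lewko~\cite{Lew} and, for prime fields, independently by Miao and Xie~\cite{MiXi}. For other deductions of higher dimensional estimates from planar ones, see~\cite{CsSt,Gan}.

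The planar theorem says nothing about lines with only the average number of points, and in codimension greater than one a rich subspace may have only such planar projections. To overcome this, we choose the projections with the help of large Fourier coefficients, see Lemma~\ref{lem:step}. Each projection then gives a saving, either by the incidence bound or by the Parseval identity.

\section{Main results}

\subsection{Matrices with polynomial entries}
For $n\ge m>r\ge2$ we set
\[
\Delta=17(m-r)\left(1+\log\frac{m}{m-r}\right)
\]
and define $\vartheta=\min\{\vartheta_1,\vartheta_2\}$, where
\[
\vartheta_1=\frac{m+2n-3r-1}{m+2n-2r-2}
\qquad\text{and}\qquad
\vartheta_2=\frac{n-r}{n-\Delta}.
\]
The term $\vartheta_2$ is omitted if $\Delta\ge n$.

\begin{theorem}\label{thm:poly}
Let $n\ge m>r\ge2$ and $\eps>0$. There is $\eta>0$, depending only on $m$, $n$ and $\eps$, such that for $p^{\vartheta+\eps}\le H<p/2$ we have
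\[
L_{\vf,r}(H,p)=\frac{(2H+1)^{mn}}{p^{(m-r)(n-r)}}\left(1+O(p^{-\eta})\right).
\]
Furthermore, for all $1\le H<p/2$ we have
\[
L_{\vf,r}(H,p)\le H^{mn}\left(p^{-1}+H^{-1/\vartheta}\right)^{(m-r)(n-r)}p^{o(1)}
\]
as $p\to\infty$. Both estimates are uniform over non-constant polynomials $f_{i,j}\in\Fp[X]$ of bounded degree.
\end{theorem}

To compare this with~\eqref{eq:necessary}, we note that always
\[
\vartheta\le \vartheta_1<\min\{1,\,3(n-r)/n\}.
\]
If $m-r\le\beta n$ with $0<\beta\le 1/2$, then using also $\vartheta_2$ we get
\[
\vartheta=\frac{n-r}{n}\left(1+O\left(\beta\log(1/\beta)\right)\right)
\]
with an absolute implied constant. Thus the range in Theorem~\ref{thm:poly} is asymptotically optimal for all coranks $m-r=o(n)$.

\begin{remark}
The range in Theorem~\ref{thm:poly} is always wider than~\eqref{eq:AS}. For singular square matrices we have $\vartheta_1=2/n$, which improves the exponent $3/4$ of~\cite{MOS} for every $n\ge3$. For $m=n$, $r\ge4$ and $H\ge p^\eps$, our upper bound also improves~\cite[Theorem~2.7]{MOS}. The condition $r\ge2$ cannot be dropped, since $x_{1,1}^2x_{2,2}^2=x_{1,2}^2x_{2,1}^2$ has $(2+o(1))p^3$ solutions.
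\end{remark}

\begin{cor}\label{cor:irred}
Let $n\ge m>r\ge2$ and let $f_{i,j}\in\mathbb Z[X]$ be non-constant. Then the algebraic set defined by $\rank\,(f_{i,j}(x_{i,j}))\le r$ is absolutely irreducible over $\mathbb Q$, and over $\Fp$ for all sufficiently large $p$.
\end{cor}

\subsection{Matrices with entries from arbitrary sets}
Theorem~\ref{thm:poly} is a special case of the following result.

\begin{theorem}\label{thm:sets}
Let $n\ge m>r\ge2$ and let $H\ge1$ be an integer. Let $\vX$ be a random $m\times n$ matrix over $\Fp$ with independent entries, none of which takes any value with probability greater than $1/H$. Then, uniformly over all such distributions,
\begin{equation}\label{eq:upper}
\Pr[\rank\vX=r]\le\left(p^{-1}+H^{-1/\vartheta}\right)^{(m-r)(n-r)}p^{o(1)}.
\end{equation}
If $H\ge p^{\vartheta+\eps}$, then for some $\eta>0$ depending only on $m$, $n$ and $\eps$,
\begin{equation}\label{eq:asymp}
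\Pr[\rank\vX=r]=p^{-(m-r)(n-r)}\left(1+O(p^{-\eta})\right).
\end{equation}
\end{theorem}

For entries from a geometric progression of length $H$, proportional rows give $\gg H^{nr+m-r}$ matrices of rank $r$. Hence in Theorem~\ref{thm:sets} the exponent cannot be less than $(n-r)/(n-1)$. We do not reach this exact value.

\begin{prob}\label{prob:exact}
Decide whether Theorem~\ref{thm:sets} holds with $(n-r)/(n-1)$ in place of $\vartheta$.
\end{prob}

\section{Dimensions and incidences}

\subsection{Preparations}\label{sec:prep}
We need our auxiliary bounds only up to factors $p^{o(1)}$. To avoid repeated dyadic pigeonholing we use the coarse dimension of Hrushovski~\cite{Hru}; see~\cite[Section~2.1]{BaBr} for a self-contained account.

Fix primes $p_\nu\to\infty$, sets $\cA_\nu\subseteq\mathbb F_{p_\nu}$ with $\log p_\nu/\log\#\cA_\nu$ bounded, and a non-principal ultrafilter on the indices $\nu$. An \emph{object} (a vector, a subspace, a finite set, and so on) is a sequence of such things, taken modulo the ultrafilter. We omit $\nu$ and write $A=\#\cA$. Formally, we code objects by integers and work in the ultrapower of $(\mathbb N,+,\times)$, with constants for $p$, $\cA$ and, in Section~\ref{sec:proofs}, one further finite set. In particular, whatever a fixed algorithm computes from these constants and a finite list of objects $C$ is \emph{$C$-definable}. Lists are written by juxtaposition or with commas. All vector spaces have fixed finite dimension.

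For a finite set $\cX$ and an object $a$ we put
\[
\delta(\cX)=\lim_\nu\frac{\log\#\cX_\nu}{\log\#\cA_\nu},
\qquad
\delta(a|C)=\inf_{\substack{\cX\ni a\\ \cX\ C\text{-definable}}}\delta(\cX),
\]
the limit being along the ultrafilter, and we set
\[
\rho=\delta(\Fp)\in[1,\infty).
\]
For a vector, matrix, flat or subspace $a$, the symbol $\delta(a)$ always means $\delta(a|\emptyset)$. Thus $\delta(W)$ measures the number of subspaces like $W$, and not the size of $W$.

Since cardinalities of definable finite sets are definable, $\delta$ is continuous in the sense of~\cite{BaBr,Hru}, and the following facts hold.
\begin{itemize}
\item Every non-empty $C$-definable finite set $\cX$ has a \emph{generic} element, that is, an element $a$ with $\delta(a|C)=\delta(\cX)$.
\item We have $\delta(ab|C)=\delta(b|C)+\delta(a|Cb)$.
\item Given $a$, $C$ and $D$, there is an object $a'$ lying in the same $C$-definable sets as $a$ and such that $\delta(a'|CD)=\delta(a|C)$. Passing from $aC$ to $a'C$ preserves all statements about dimensions.
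\end{itemize}
If in the last statement $D$ lists all objects introduced so far, we call $a'$ a \emph{fresh copy of $a$ over $C$}.

Hence $\delta$ obeys the same basic rules as the Shannon entropy. The quantity
\[
I(a;b|C)=\delta(a|C)-\delta(a|Cb)
\]
is symmetric, non-negative and satisfies the chain rule. Objects of dimension zero over $C$ can be added to $C$ without changing any dimension. We use these rules without comment.

We identify affine flats with their projective closures, and linear subspaces with their projectivisations. The empty flat has dimension $-1$. For a point or a flat $Q$ in a $C$-definable projective space, let $\hull(Q|C)$ be the smallest flat $G\supseteq Q$ with $\delta(G|C)=0$. It exists because such flats are closed under intersection.

\begin{lemma}\label{lem:hull}
If a flat $G\supseteq Q$ satisfies $I(Q;G|C)=0$, then $G$ contains $\hull(Q|C)$.
\end{lemma}

\begin{proof}
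We may assume that $G$ is minimal with these properties. Let $G'$ be a fresh copy of $G$ over $CQ$. Then
\[
I(Q;GG'|C)\le2\delta(G|C)-2\delta(G|CQ)=0.
\]
By minimality $G\cap G'=G$, so $G=G'$. Therefore
\[
\delta(G|C)=\delta(G|CQ)=\delta(G'|CQG)=0. \qedhere
\]
\end{proof}

In particular, if $G=\hull(Q|C)$, then a fresh copy of $Q$ over $CG$ lies in no proper subflat of $G$ introduced earlier.

\subsection{Points and lines}
We recall the result of Lewko~\cite[Theorem~1]{Lew}.

\begin{lemma}\label{lem:Lewko}
The number of incidences between a finite set $\cP$ of points and a finite set $\cL$ of lines in the plane over a field of characteristic $p$ is
\[
O\left((\#\cP\#\cL)^{2/3}+\#\cP+\#\cL+\#\cP\#\cL/p\right),
\]
with an absolute implied constant.
\end{lemma}

By a generic projection over $\overline{\mathbb F}_p$, the same bound holds in a projective space of any dimension. We use it in the following form.

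\begin{lemma}\label{lem:ST}
Let $Q$ be a point on a line $\ell$ in a $C$-definable projective space. If $\delta(Q|C\ell)\ge\lambda>0$ and $I(Q;\ell|C)\le\tau<\rho$, then
\[
\delta(\ell|CQ)\le\max\{0,\tau-\lambda\}.
\]
\end{lemma}

\begin{proof}
Write $\kappa=\delta(Q|C\ell)$, $\omega=\delta(\ell|CQ)$ and $I=I(Q;\ell|C)$. We apply Lemma~\ref{lem:Lewko} to $C$-definable sets $\cP\ni Q$ and $\cL\ni\ell$ whose dimensions approach $I+\kappa$ and $I+\omega$. This gives
\[
I+\kappa+\omega\le\max\left\{\tfrac23(2I+\kappa+\omega),\ I+\kappa,\ I+\omega,\ 2I+\kappa+\omega-\rho\right\}.
\]
If $\omega>0$, the last three terms are too small, and so $\kappa+\omega\le I$.
\end{proof}

The next statement is a version of the theorem of Beck~\cite{Beck}.

\begin{lemma}\label{lem:Beck}
Let $Q$ be a point such that $\hull(Q|C)$ has dimension at least $2$. Let $Q'$ be a fresh copy of $Q$ over $C$ and let $\ell$ be the line joining them. Then
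\[
\min\{\delta(\ell|CQ),\,\delta(\ell|CQ')\}\ge\min\{\delta(Q|C),\,\rho\}.
\]
\end{lemma}

\begin{proof}
We have $Q\ne Q'$ as $\delta(Q|C)>0$. The roles of $Q$ and $Q'$ are symmetric, so assume that the minimum on the left is $\tau=\delta(\ell|CQ')$. Then $I(Q;\ell|C)\le I(Q;\ell Q'|C)\le\tau$, and $\tau>0$ by Lemma~\ref{lem:hull}. If $\tau<\min\{\delta(Q|C),\rho\}$, then $\delta(Q|C\ell)>0$, and Lemma~\ref{lem:ST} gives $\delta(\ell|CQ)<\tau$, a contradiction.
\end{proof}

\subsection{An application of the Parseval identity}
The following lemma replaces Lemma~\ref{lem:ST} when $\tau\ge\rho$. It rests on the classical description of a projection in terms of Fourier coefficients. We identify a subspace $U\subseteq E$ with $\{0\}\times U\subseteq\Fp\times E$.

\begin{lemma}\label{lem:Fourier}
Let $U\subseteq E$ be $D$-definable vector spaces, let $z\in\cA\times E$, let $w$ be an object and let $v\in E$ be $Dw$-definable. Put
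\[
\ell=z+\Fp(1,v),\qquad\lambda=\delta(z|Dw\ell),
\]
and let $\iota\ge I(z;w|D)$. Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $\delta(\cP\cap(\ell+U))<\lambda+\rho\dim U$ for some $D$-definable set $\cP\ni z$;
\item[(ii)] $\delta(\ell|D,w,\ell+U)<\rho\dim U-\iota$.
\end{enumerate}
Then for any $\eps>0$ there is a linear form $\xi$ on $E$, not identically zero on $U$, with
\[
I(w;\xi|D)\le1-\lambda+\iota+\eps,
\qquad
\delta(\xi(v)|D\xi)\le\rho-\lambda+\iota+\eps.
\]
\end{lemma}

\begin{proof}
For any $D$-definable $\cP\ni z$, a generic element of $\cP\cap(\ell+U)$ determines $\ell+U$ over $Dw$. Hence
\begin{align*}
\delta(\cP\cap(\ell+U))&\le\delta(\cP)-\delta(\ell+U|Dw)\\
&\le\delta(\cP)-\delta(z|D)+\iota+\lambda+\delta(\ell|D,w,\ell+U).
\end{align*}
Thus~(ii) implies~(i). Assume~(i). Shrinking $\cP$, we may suppose that $\cP\subseteq\cA\times E$ and that $\delta(\cP)$ is as close to $\delta(z|D)$ as we wish.

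For $b\in E$ let $N(b)$ be the number of points of $\cP$ on the line $(0,b)+\Fp(1,v)$, and let $N_U(b)$ be the average of $N$ over $b+U$. Take a rational $\lambda'<\lambda$. The set of $b$ with $N(b)-N_U(b)\ge A^{\lambda'}$ is $Dw$-definable. By~(i) and the bound $\delta(\cP\cap\ell)\ge\lambda$, it contains the element corresponding to $\ell$. So its dimension is at least
\[
\delta(\ell|Dw)\ge\delta(z|D)-\iota-\lambda.
\]
Fix a rational $\gamma\in[\lambda-\iota-\eps,\lambda-\iota)$. With suitable $\cP$ and $\lambda'$ we obtain
\begin{equation}\label{eq:variance}
\sum_{b\in E}|N(b)-N_U(b)|^2\ge2A^\gamma\#\cP.
\end{equation}

For $\alpha\in\Fp$ and a linear form $\xi$ on $E$, define
\[
\mu(\alpha,\xi)=\frac1{p\,\#E\,\#\cP}\Bigl|\sum_{(a,b)\in\cP}\exp\left(2\pi i(\xi(b)-\alpha a)/p\right)\Bigr|^2
\]
and $\mu(\xi)=\sum_\alpha\mu(\alpha,\xi)$. By the Parseval identity these are probability measures, and~\eqref{eq:variance} becomes
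\[
\sum_{\xi:\ \xi(U)\ne0}\mu(\xi(v),\xi)\ge2A^\gamma/p.
\]
The Cauchy inequality in $a\in\cA$ gives $\mu(\alpha,\xi)\le A\mu(\xi)/p$. Put
\[
\mathcal B_\xi=\{\alpha\in\Fp:~\mu(\alpha,\xi)>A^\gamma\mu(\xi)/p\},
\]
so that $\#\mathcal B_\xi\le pA^{-\gamma}$. It follows that the set $\Xi$ of forms with $\xi(U)\ne0$ and $\xi(v)\in\mathcal B_\xi$ satisfies $\mu(\Xi)\ge A^{\gamma-1}$.

Forms with $\mu(\xi)<A^{\gamma-1}/(2\#E)$ carry at most half of this measure. The others fall into $O(\log p)$ classes $\cZ_j=\{\xi:~2^{-j-1}<\mu(\xi)\le2^{-j}\}$. Hence for some $j$, which has $\delta(j)=0$, we have
\[
\delta(\Xi\cap\cZ_j)\ge\delta(\cZ_j)+\gamma-1.
\]
Let $\xi$ be generic in $\Xi\cap\cZ_j$ over $Dwj$. As $\cZ_j$ is $Dj$-definable, we have $I(w;\xi|D)\le1-\gamma$. As $\xi(v)\in\mathcal B_\xi$, we have $\delta(\xi(v)|D\xi)\le\rho-\gamma$.
\end{proof}

\section{Counting rich flats in Cartesian products}

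\subsection{Affine flats}
For an integer $t\ge0$ and a real $\sigma\ge t$, let $u(t,\sigma)$ be the least integer $u\ge0$ with
\begin{equation}\label{eq:u}
u+(t-u)\rho\le\sigma.
\end{equation}
Clearly $u(t,\sigma)\le t$, and $u(t,\sigma)$ is non-decreasing in $t$ and non-increasing in $\sigma$.

We say that $x\in\cA^m$ \emph{spans} an affine flat $F$ over $C$ if $F=\hull(x|CF)$. We write $\langle R,x\rangle$ for the flat generated by $R$ and $x$. The symbols $x_J$, $x_{\le l}$, and so on, denote the corresponding groups of coordinates of $x$.

\begin{lemma}\label{lem:close}
Let $x\in\cA^m$ span $F$ over $C$. Put $d=\dim F$ and $\sigma=m-\delta(x|CF)$. Let $R\subseteq F$ be a $C$-definable affine flat, possibly empty, with
\[
\dim R\le d-2\qquad\text{and}\qquad\delta(\langle R,x\rangle|CF)\ge\lambda,
\]
where $0<\lambda\le1$. Then
\[
\delta(F|C)\le(d-\dim R)\sigma-u(m-d,\sigma)\lambda.
\]
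\end{lemma}

\begin{proof}
First let $\dim R=d-2$. We may assume that the first $d$ coordinates parametrise $F$. For $d\le l\le m$ let $F_l$ and $R_l$ be the projections of $F$ and $R$ to the first $l$ coordinates. Put $\chi_l=\delta(x_{\le l}|CF_l)$ and, for $l>d$,
\[
\tau_l=1+\chi_{l-1}-\chi_l.
\]
Since $F_l$ and $x_{<l}$ determine $x_l$, we have $\chi_l\le\chi_{l-1}$. Therefore
\[
\tau_l\ge1,\qquad I(x_{\le l};F_l|CF_{l-1})\le\tau_l,\qquad\sum_{l=d+1}^m\tau_l\le\sigma.
\]
By~\eqref{eq:u}, at least $u(m-d,\sigma)$ of the numbers $\tau_l$ are less than $\rho$.

The flats between $R_l$ and $F_{l-1}\times\Fp$ form a $CF_{l-1}$-definable projective plane. In it $F_l$ is a line through the point $Q=\langle R_l,x_{\le l}\rangle$, and $\delta(Q|CF_l)\ge\delta(Q|CF)\ge\lambda$. If $\tau_l<\rho$, then Lemma~\ref{lem:ST} gives $\delta(F_l|CF_{l-1})\le2\tau_l-\lambda$. Otherwise $\delta(F_l|CF_{l-1})\le2\rho\le2\tau_l$. Summing over $l$ gives the result.

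Now let $\dim R<d-2$ and let $x'$ be a fresh copy of $x$ over $CF$. Then $I(x';F|C)\le\sigma$, and by Lemma~\ref{lem:hull} the point $x$ spans $F$ over $Cx'$, with the same $\sigma$. The hull of $\langle R,x\rangle$ over $CF$ is the whole projective space of flats between $R$ and $F$, which has dimension at least $2$. By Lemma~\ref{lem:Beck} and the equality $I(x;x'|CF)=0$, the flat $R'=\langle R,x'\rangle$ satisfies $\delta(\langle R',x\rangle|Cx'F)\ge\lambda$. We conclude by induction on $d-\dim R$.
\end{proof}

\begin{lemma}\label{lem:slice}
Let $x\in\cA^m$, let $W$ be any object and let $J\subseteq\{1,\ldots,m\}$. Put
\[
\sigma=m-\delta(x|CW),\qquad h=\delta(x|CWx_J),\qquad F=\hull(x|CWx_J)
\]
and $t=m-\#J-\dim F$. Then
\[
I(x_JF;W|C)\le(\dim F+1)\sigma-u(t,\sigma)h/2.
\]
\end{lemma}

\begin{proof}
Consider the following assertion: if $x\in\cA^m$ spans a flat $F$ of dimension $d$ over $C$, and $\kappa=\delta(x|CF)$, $\sigma=m-\kappa$, then
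\begin{equation}\label{eq:affine}
\delta(F|C)\le(d+1)\sigma-u(m-d,\sigma)\kappa/2.
\end{equation}

This assertion in dimension $m-\#J$ implies the lemma. Indeed, inside the slice on which the coordinates in $J$ equal $x_J$, the point $x$ spans $F$ over $Cx_J$. Its parameters are $\kappa'\ge h$ and $\sigma'\le\sigma-\#J+\delta(x_J|CW)$. Thus $I(x_J;W|C)\le\sigma-\sigma'$, and it remains to add the bound~\eqref{eq:affine} on $\delta(F|Cx_J)$.

We prove~\eqref{eq:affine} by induction on $m$. If $\kappa=0$, then $F=\{x\}$ and the bound is trivial. If $0<\kappa\le1$, we use Lemma~\ref{lem:close} with $R=\emptyset$ and $\lambda=\kappa$.

If $\kappa>1$, we may assume that $\delta(x_1|CF)>0$ and $\delta(x_2|CFx_1)>0$. Put $J=\{1,2\}$ and $2\lambda=\delta(x_J|CF)$. The hull of $x_J$ over $CF$ is the whole plane, so $R=\hull(x|CFx_J)$ has dimension at most $d-2$. By the induction hypothesis and the previous paragraph,
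\[
I(x_JR;F|C)\le(\dim R+1)\sigma-u(m-d,\sigma)(\kappa/2-\lambda).
\]
Let $x'$ be a fresh copy of $x$ over $CF$. It spans $F$ over $D=Cx_JR$, with the same $\sigma$. The flat $\langle R,x'\rangle$ determines the line through $x_J$ and $x'_J$. Hence $\delta(\langle R,x'\rangle|DF)\ge\min\{2\lambda,\rho\}\ge\lambda$ by Lemma~\ref{lem:Beck}. Now Lemma~\ref{lem:close} gives
\[
\delta(F|D)\le(d-\dim R)\sigma-u(m-d,\sigma)\lambda.
\]
Adding the last two bounds we obtain~\eqref{eq:affine}.
\end{proof}

\subsection{Non-degenerate subspaces}
For a linear subspace $W\subseteq\Fp^m$ we put
\[
\kappa(W)=\delta(W\cap\cA^m),\qquad\sigma(W)=m-\kappa(W)\ge m-\dim W,
\]
with $\kappa(W)=-\infty$ if the intersection is empty. We call $W$ \emph{non-degenerate} if it meets $\cA^m$ and $\kappa(W')<\kappa(W)$ for all subspaces $W'\subsetneq W$. We call $W$ \emph{stable} if
\[
\kappa(W+\Fp e)<\kappa(W)+\rho\qquad\text{for all } e\in\Fp^m.
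\]

For the rest of this section $W$ is non-degenerate, $s=\dim W$, $\kappa=\kappa(W)$, $\sigma=\sigma(W)$, and $x$ is generic in $W\cap\cA^m$ over $W$. A fresh copy $x'$ of $x$ over $W$ lies in no proper subspace of $W$ introduced earlier. It also satisfies $I(x';W|D)\le\sigma$ for any list $D$ of earlier objects.

\begin{lemma}\label{lem:nondeg}
We have
\[
\delta(W)\le s\sigma-u(m-s,\sigma)\max\{0,\kappa-1\}/2.
\]
\end{lemma}

\begin{proof}
Since $s$ fresh copies of $x$ generate $W$, we have $\delta(W)\le s\sigma$. If $\kappa>1$, choose $j$ with $\delta(x_j|W)>0$ and apply Lemma~\ref{lem:slice} with $J=\{j\}$ and $C=\emptyset$, so that $h\ge\kappa-1$. As $x_j\ne0$, the linear span of $F$ has dimension $\dim F+1\le s$. Hence $t\ge m-s$, and $F$ together with $s-\dim F-1$ fresh copies of $x$ generates $W$.
\end{proof}

\subsection{Stable subspaces}
We now assume in addition that $W$ is stable. Put
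\[
h_i=\delta(x|Wx_{\le i}),\qquad\kappa_i=h_{i-1}-h_i\le1,
\]
where the coordinates are ordered so that $\kappa_1,\ldots,\kappa_q>0$ and $h_q=0$ for some $q\ge0$. We also put
\begin{equation}\label{eq:sigma i}
\sigma_i=m-i+1-h_{i-1}=\sigma-\sum_{j<i}(1-\kappa_j).
\end{equation}

For $0\le i\le q$ let $F_i=\hull(x|Wx_{\le i})$, and let the linear space $V_i$ be the hull over $W$ of the direction space $F_i-x$. The first $i$ coordinates vanish on $V_i$, while the $i$-th one does not vanish on $V_{i-1}$. Hence
\[
W\supseteq V_0\supsetneq V_1\supsetneq\ldots\supsetneq V_q.
\]
Put $\vW=(W,V_0,\ldots,V_q)$, so that $\delta(\vW|W)=0$. We call an index $i$ \emph{regular} if $\dim V_{i-1}=\dim V_i+1$.

The following lemma is our main tool.

\begin{lemma}\label{lem:step}
Let $i$ be regular, let $C$ contain $V_i$ and let $I(x;C|W)=0$. Put $t=m-i-\dim V_i$ and $\iota=I(x;V_{i-1}|C)$. Then
\[
\delta(V_{i-1}|Cx)\le\min\left\{\sigma_i,\ \sigma_i-t+2t(1-\kappa_i)+4t\iota\right\}.
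\]
\end{lemma}

\begin{proof}
We discard the first $i-1$ coordinates. Let $y=x_{\ge i}$, let $E=\Fp^{m-i}/V_i$, which has dimension $t$, and let $z$ be the image of $y$ in $\Fp\times E$. The space $V_{i-1}/V_i$ is generated by a vector $(1,w)$ with $w\in E$, and over $C$ the objects $w$ and $V_{i-1}$ determine each other. So it is enough to bound $\delta(w|Cy)$.

The line $\ell=z+\Fp(1,w)$ is determined by $F_{i-1}$ and $\vW$, and so it has dimension zero over $Wx_{<i}$. Hence
\begin{equation}\label{eq:on line}
\delta(y|C\ell)\ge h_{i-1}\qquad\text{and}\qquad\delta(x_i|C\ell)\ge\kappa_i>0.
\end{equation}
A fresh copy $y'$ of $y$ over $C\ell$, together with $y$, therefore determines $\ell$. Thus $\delta(w|Cy)=I(y';\ell|Cy)\le\sigma_i$, which is the first bound. We prove the second one in three steps, with a fixed $\eps>0$.

\smallskip
\emph{Step 1: a coordinate flag.} Choose coordinate vectors whose images $e_1,\ldots,e_t$ form a basis of $E$, and let $E_j$ be the span of $e_1,\ldots,e_j$. Put $\varphi_j=\delta(\ell+E_j|C,w,\ell+E_{j+1})$. We claim that
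\begin{equation}\label{eq:coord}
\sum_{j=0}^{t-1}\max\{1,\varphi_j\}\le\sigma_i.
\end{equation}
Let $y^{(j)}$ be $y$ without the coordinates corresponding to $e_1,\ldots,e_j$, and let $\chi_j=\delta(y^{(j)}|C,w,\ell+E_j)$. Over $Cw$, the objects $y^{(j+1)}$ and $\ell+E_j$ determine $y^{(j)}$, so $\chi_j\le\chi_{j+1}$. Also $y^{(j)}$ determines $\ell+E_j$, so
\[
\chi_j+\varphi_j=\delta(y^{(j)}|C,w,\ell+E_{j+1})\le\chi_{j+1}+1.
\]
Thus $\max\{1,\varphi_j\}\le1+\chi_{j+1}-\chi_j$. Since $\chi_0\ge h_{i-1}$ and $\chi_t\le m-i+1-t$, we get~\eqref{eq:coord}.

\smallskip
\emph{Step 2: a flag of Fourier coefficients.} We construct linear forms $\xi_1,\ldots,\xi_t$ on $E$ such that the spaces $U_0=E$, $U_l=U_{l-1}\cap\ker\xi_l$ form a complete flag and
\begin{equation}\label{eq:xi}
\begin{split}
I(w;\xi_l|C\xi_1\ldots\xi_{l-1})&\le1-\kappa_i+\iota+\eps,\\
\delta(\xi_l(w)|C\xi_1\ldots\xi_l)&\le\rho-\kappa_i+\iota+\eps.
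\end{split}
\end{equation}
At each moment, let $D$ consist of $C$ and the forms already chosen, and let $U$ be their common kernel. Each new form is replaced by a fresh copy over $Dw$. In this way we maintain $I(x\vW;D|Cw)=0$, and therefore
\begin{equation}\label{eq:invariants}
I(x;D|W)=0,\qquad I(y;w|D)\le\iota,\qquad\delta(x_i|D\ell)\ge\kappa_i.
\end{equation}
For the same reason, for a $D$-definable subspace $G\subseteq E$ the number
\[
\psi(G)=\rho\dim(E/G)-\delta(\ell+G|Dw)
\]
does not change as $D$ grows. For $G\subseteq G'$ we have
\begin{equation}\label{eq:psi}
\psi(G)-\psi(G')=\rho\dim(G'/G)-\delta(\ell+G|D,w,\ell+G')\ge0.
\end{equation}

The construction has stages $j=t-1,\ldots,0$, and stage $j$ starts with $U\supseteq E_{j+1}$.

At a stage $j\ge1$ we add forms as long as $\psi(U)<\psi(E_j)-\iota$. By~\eqref{eq:psi}, this inequality is condition~(ii) of Lemma~\ref{lem:Fourier} for the spaces $U/E_j\subseteq E/E_j$ and the images of $z$ and $w$. Here $\lambda\ge\kappa_i$ by~\eqref{eq:invariants}. We thus obtain a form satisfying~\eqref{eq:xi} which vanishes on $E_j$ but not on $U$.

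At stage $0$ we add forms as long as $U\ne0$, using the stability of $W$. Take a $D$-definable nonzero $e\in U$ and a $D$-definable lift $\tilde e\in\Fp^m$ whose first $i$ coordinates vanish. Let $\cY$ be the set of points of $(W+\Fp\tilde e)\cap\cA^m$ which begin with $x_{<i}$. Considering a generic element of $\cY$ and using~\eqref{eq:invariants}, we get
\[
\delta(\cY)\le\kappa(W+\Fp\tilde e)-\delta(x_{<i}|WD)<h_{i-1}+\rho.
\]
For a rational $h<h_i$, let $\cP$ be the set of elements of $\Fp\times E$ with at least $A^h$ preimages in $\cA^{m-i+1}$. As $z$ is determined by $F_i$ and $\vW$, we have $\delta(y|Cz)\ge h_i$, so $z\in\cP$. If $h$ is close enough to $h_i$, then
\[
\delta(\cP\cap(\ell+\Fp e))\le\delta(\cY)-h<\kappa_i+\rho.
\]
So condition~(i) of Lemma~\ref{lem:Fourier} holds for the space $\Fp e$, and we obtain a form satisfying~\eqref{eq:xi} which does not vanish at $e$.

Put $\beta_l=\psi(U_l)-\psi(U_{l-1})\ge0$. The numbers $\beta_l$ arising at stage $j$ add up to at least
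\[
\psi(E_j)-\iota-\psi(E_{j+1})=\rho-\varphi_j-\iota.
\]
The function $\min\{\beta,\rho-1\}$ is subadditive for $\beta\ge0$, so~\eqref{eq:coord} gives
\begin{equation}\label{eq:beta}
\sum_{l=1}^t\min\{\beta_l,\rho-1\}\ge\sum_{j=0}^{t-1}\left(\rho-\iota-\max\{1,\varphi_j\}\right)\ge t(\rho-\iota)-\sigma_i.
\end{equation}

\smallskip
\emph{Step 3: recovering $w$.} Now $D=C\xi_1\ldots\xi_t$. We claim that the numbers $\omega_l=\delta(w+U_l|D,y,w+U_{l-1})$ satisfy
\begin{equation}\label{eq:omega}
\omega_l\le\rho-\min\{\beta_l,\rho-1\}-\kappa_i+2\iota+\eps.
\end{equation}
If $\beta_l\le\iota$, this follows from the second bound in~\eqref{eq:xi}.

If $\beta_l>\iota$, consider the point $Q=z+U_l$ on the line $\ell'=\ell+U_l$ in $\Fp\times E/U_l$, over the parameters $D'=(D,\ell+U_{l-1})$. By~\eqref{eq:invariants} we have $\delta(Q|D'\ell')\ge\kappa_i$. The list $D'$ determines $w+U_{l-1}$, and it is determined by $D$, $w+U_{l-1}$ and $y$. Hence $I(y;w|D')\le I(y;w|D)\le\iota$, and by~\eqref{eq:psi},
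\[
I(Q;\ell'|D')\le I(y;w|D')+\delta(\ell'|D'w)\le\iota+\rho-\beta_l<\rho.
\]
Now Lemma~\ref{lem:ST} gives
\[
\omega_l\le\delta(\ell'|D'Q)\le\max\{0,\ \iota+\rho-\beta_l-\kappa_i\},
\]
and~\eqref{eq:omega} follows in this case too.

Summing~\eqref{eq:omega} and using~\eqref{eq:beta}, we get
\[
\delta(w|Dy)\le\sigma_i-t+t(1-\kappa_i+3\iota+\eps).
\]
Finally, since $I(y;D|Cw)=0$, the first bound in~\eqref{eq:xi} gives
\[
I(w;D|Cy)\le I(w;D|C)\le t(1-\kappa_i+\iota+\eps).
\]
We add these two bounds and let $\eps\to0$.
\end{proof}

To make $\iota$ small we condition on several independent points of $W$. This is the device known as pinning or correlation rounding, see, for example,~\cite{RaTa}.

\begin{lemma}\label{lem:stable}
Let $W$ be non-degenerate and stable. Let $g\ge1$ be an integer with $s\le m-g$ and $\sigma\le g\rho$. Then
\[
\delta(W)\le s\sigma-g\left(\kappa-17g\left(1+\log(m/g)\right)\right).
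\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nondeg} we may assume that $\kappa>0$, so $q\ge1$. Put
\[
T=1+\lceil13g\log(m/g)\rceil,\qquad a=T+4g+1.
\]
As $a+9g+1\le17g(1+\log(m/g))$, it is enough to show that
\begin{equation}\label{eq:goal}
\delta(W)\le s\sigma-g(\kappa-a-9g-1).
\end{equation}

We reveal objects one at a time until they determine $W$. The \emph{cost} of an object $B$ is $I(B;\vW|D)$, where $D$ lists the objects revealed before it. By the chain rule the costs add up to $\delta(W)$. A \emph{free point} is a fresh copy of $x$ over $\vW$; it costs at most $\sigma$.

Put $t_i=m-i-\dim F_i$, and let $b\ge1$ be the least index for which $t_b\ge3g$ or $b=q$. Then either $u(t_b,\sigma)\ge2g$ or $h_b=0$. We first reveal $x_{\le b}$ and $F_b$. Since $h_b\ge\kappa-b$, by Lemma~\ref{lem:slice} this costs at most
\[
(\dim F_b+1)\sigma-g(\kappa-b).
\]
If $b\le a+1$, we add $s-\dim F_b-1$ free points as in Lemma~\ref{lem:nondeg}, and~\eqref{eq:goal} follows. So let $b>a+1$.

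We next reveal $\dim F_{b-1}-\dim F_b$ fresh copies of $x$ over $\vW x_{<b}F_{b-1}$. Each costs at most $\sigma_b\le\sigma$, and by Lemma~\ref{lem:hull} they generate $F_{b-1}$ together with $F_b$. The total cost so far is at most
\begin{equation}\label{eq:bottom}
(\dim F_{b-1}+1)\sigma-g(\kappa-b).
\end{equation}
We then reveal free points $x^1,\ldots,x^T$, and we determine successively the spaces in the chain
\[
F_{b-1}-x\subseteq V_{b-1}\subsetneq V_{b-2}\subsetneq\ldots\subsetneq V_a.
\]
Since $\dim V_a\le s-a\le m-g-a$ and $t_{b-1}<3g$, we have
\begin{equation}\label{eq:excess}
\dim V_a-\dim F_{b-1}\le(b-1-a)+2g.
\end{equation}

\smallskip
\emph{The first step and the irregular steps.} Suppose that a subspace $G\subsetneq V_j$ is known. Let $(x',F')$ be a fresh copy of $(x,F_j)$ over $\vW$, and let $x''$ be a fresh copy of $x'$ over $\vW x'_{\le j}F'$. By Lemma~\ref{lem:hull}, first $F'-x'\not\subseteq G$, and then $x''\notin x'+G$. So $x''-x'\in V_j\setminus G$. We reveal $x'$, which is a free point, and then $x''$, which costs at most $m-j-h_j\le\sigma$.

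We use such pairs to reach $V_{b-1}$, and to pass from $V_i$ to $V_{i-1}$ for irregular $i$. By~\eqref{eq:excess} there are at most $2g$ irregular indices with $a<i<b$, and the number $K$ of pairs is at most $4g$.

\smallskip
\emph{The regular steps.} For a regular $i$ with $a<i<b$ we reveal $V_{i-1}$ directly. This costs at most $\omega_T$, where now $\omega_l=\delta(V_{i-1}|V_ix^1\ldots x^l)$. We apply Lemma~\ref{lem:step} to $x^{l+1}$ with $C=V_ix^1\ldots x^l$. Then $\iota=\omega_l-\omega_{l+1}$ and $g\le t\le t_{i-1}<3g$. Writing $B_i=\sigma_i-g+6g(1-\kappa_i)$, we obtain
\[
\omega_1\le\sigma_i\le B_i+g,\qquad\omega_{l+1}\le B_i+12g(\omega_l-\omega_{l+1}).
\]
Therefore $\omega_T\le\sigma_i$ and also
\[
\omega_T\le B_i+g\left(\frac{12g}{12g+1}\right)^{T-1}\le B_i+\frac{g^2}m.
\]
We use the former bound for the $6g$ largest regular indices (or for all, if there are fewer), and the latter for the rest. By~\eqref{eq:sigma i}, the savings $\sigma-\sigma_i$ in the first group absorb the terms $6g(1-\kappa_i)$ in the second. Hence the $N\ge b-1-a-2g$ regular steps together cost at most
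\begin{equation}\label{eq:regular}
N\sigma-g(N-6g)+g^2\le N\sigma-g(b-a-9g-1).
\end{equation}

\smallskip
\emph{Completion.} We now know $V_a$, the coset $x+V_a$, and $T+K$ free points, where $1+T+K\le a\le\dim(W/V_a)$. As $W$ is non-degenerate, $x$ and these points are linearly independent modulo $V_a$. Further $\dim(W/V_a)-1-T-K$ free points determine $W$. Since $\dim V_a=\dim F_{b-1}+K+N$, the coefficient of $\sigma$ in the total cost is
\[
\dim F_{b-1}+1+T+2K+N+\left(\dim(W/V_a)-1-T-K\right)=s.
\]
Adding the savings in~\eqref{eq:bottom} and~\eqref{eq:regular}, we obtain~\eqref{eq:goal}.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

Throughout this section $k=m-r$ and $c=n-r$, so that $c\ge k\ge1$.

\subsection{From subspaces to matrices}
We keep the setting of Section~\ref{sec:prep}.

\begin{lemma}\label{lem:matrix}
Let $\vX\in\cA^{m\times n}$ have rank $r$ and column space $V$, and put $\Gamma=mn-\delta(\vX)$. Then
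\[
\Gamma\ge ck\min\{\rho,1/\vartheta\}.
\]
If $\rho<1/\vartheta$ and $\sigma(V)<k\rho$, then $\Gamma>ck\rho$.
\end{lemma}

\begin{proof}
Let $W\subseteq\Fp^m$ be a subspace of dimension $s$, and put $\sigma=\sigma(W)$ and $i=i(W)=\dim(W/(W\cap V))$. Suppose that
\[
\sigma+i\rho\le\sigma(V)\qquad\text{and}\qquad\delta(W)\le s\sigma-\gamma.
\]
We have $\delta(W\cap V|W)\le i(s-i)\rho$. Some $r-s+i$ columns of $\vX$ generate $V$ together with $W\cap V$, and the other $c+s-i$ columns lie in $V\cap\cA^m$. Hence
\[
\delta(\vX)\le s\sigma-\gamma+i(s-i)\rho+mn-(c+s-i)(\sigma+i\rho),
\]
that is,
\begin{equation}\label{eq:Gamma}
\Gamma\ge\gamma+(c-i)\sigma+ci\rho.
\end{equation}

First let $W$ be a minimal subspace of $V$ with $\sigma(W)=\sigma(V)$. It is non-degenerate and $i=0$. If $\sigma\ge k\rho$, then Lemma~\ref{lem:nondeg} and~\eqref{eq:Gamma} with $\gamma=0$ give $\Gamma\ge ck\rho$. So from now on $\sigma(V)<k\rho$.

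Then $u=u(k,\sigma)$ satisfies $1\le u\le k$, and by Lemma~\ref{lem:nondeg} we can take $\gamma=u(m-1-\sigma)/2$. With this choice the right hand side of~\eqref{eq:Gamma} increases with $\sigma$. Put $\rho_1=\min\{\rho,1/\vartheta_1\}$. By~\eqref{eq:u} we have $\sigma\ge u+(k-u)\rho_1$, and substituting this gives
\[
\Gamma\ge ck\rho_1+\frac u2\left(r-1-(2c+k-u)(\rho_1-1)\right).
\]
Since $1/\vartheta_1-1=(r-1)/(2c+k-1)$, the last term is non-negative, and it is positive if $\rho<1/\vartheta_1$. This proves the lemma with $\vartheta_1$ in place of $\vartheta$.

For $\vartheta_2$ we choose $W$ differently. Consider the subspaces maximising $\kappa(W)-i(W)\rho$. They exist, because $\#(W\cap\cA^m)p^{-i(W)}$ attains a maximum for each $\nu$. Among them take one with the largest
\[
\dim(V+W)-\dim(V\cap W).
\]
Passing to a hyperplane of $W$ either decreases $i$ by one, or preserves $i$ and increases the displayed quantity. In both cases $\kappa$ must drop, so $W$ is non-degenerate. Passing to $W+\Fp e$ with $e\notin W$ either preserves $i$, or increases both $i$ and the displayed quantity by one. In both cases $\kappa$ must grow by less than $\rho$, so $W$ is stable.

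Comparing $W$ with $V$ we get $\sigma+i\rho\le\sigma(V)<k\rho$. Thus $g=k-i$ satisfies $g\ge1$, $s\le m-g$ and $g\le\sigma<g\rho$. As $g(1+\log(m/g))$ increases for $g\le m$, Lemma~\ref{lem:stable} allows us to take $\gamma=g(m-\sigma-\Delta)$. Now~\eqref{eq:Gamma} gives
\[
\Gamma\ge g(m-\Delta)+(n-m)\sigma+ci\rho\ge g(n-\Delta)+ci\rho=c\left(g/\vartheta_2+i\rho\right).
\]
Since $g+i=k$ and $g\ge1$, this proves the lemma with $\vartheta_2$ in place of $\vartheta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sets}}
A distribution with all probabilities at most $1/H$ is a convex combination of uniform distributions on sets of $H$ elements. So we may assume that the entries are uniform on such sets $\cA_{i,j}$. Let $\cA$ be their union, so that $H\le\#\cA\le mnH$.

If~\eqref{eq:upper} fails, then it fails by a fixed power of $p$ along a sequence of examples. There $H$ is necessarily at least a fixed power of $p$, so Section~\ref{sec:prep} applies. A generic matrix of rank $r$ in $\cA^{m\times n}$ then has $\Gamma<ck\min\{\rho,1/\vartheta\}$, contrary to Lemma~\ref{lem:matrix}.

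We turn to~\eqref{eq:asymp}. Both $\vartheta_1$ and $\vartheta_2$ are at least $k/(m-1)$, and thus
\begin{equation}\label{eq:H large}
H^{m-1}\ge p^{k+\eps}.
\end{equation}
For a subspace $V$ let $\mu_j(V)$ be the probability that the $j$-th column lies in $V$. Put $\mu(V)=\#(V\cap\cA^m)H^{-m}$, so that $\mu_j(V)\le\mu(V)$. There are $p^{rk}(1+O(1/p))$ subspaces $V$ of dimension $r$. We call such a subspace \emph{good} if
\begin{enumerate}
\item[(a)] $|p^k\mu_j(V)-1|\le p^{-\eta_0}$ for $j=1,\ldots,n$;
\item[(b)] $\mu(V')\le p^{-k-\eta_0}$ for all subspaces $V'\subsetneq V$.
\end{enumerate}
We claim that for some $\eta_0>0$, depending only on $m$, $n$ and $\eps$, the proportion of subspaces which are not good is $O(p^{-\eta_0})$.

A uniformly random $V$ contains a given nonzero vector with probability $p^{-k}(1+O(1/p))$, and two given linearly independent vectors with probability at most $p^{-2k}$. Two independent samples of the $j$-th column are linearly dependent with probability $O(H^{1-m})$, and both vanish with probability at most $H^{-2m}$. Hence the mean of $(p^k\mu_j(V)-1)^2$ is $O(p^{-1}+p^kH^{1-m})$. By~\eqref{eq:H large} and the Chebyshev inequality, the claim holds for condition~(a).

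Suppose that the claim for condition~(b) fails for every $\eta_0>0$. Take a sequence of counterexamples with $\eta_0\to0$, and a generic $V$ among the subspaces violating~(b). Then $\delta(V)=rk\rho$, and $V$ has a proper subspace $W$ with $\sigma(W)\le k\rho$. A minimal such $W$ is non-degenerate. Its dimension $s$ is less than $r$, so $u(m-s,\sigma(W))\ge1$. Also $\kappa(W)\ge m-k\rho>1$ by~\eqref{eq:H large}. Lemma~\ref{lem:nondeg} now gives $\delta(W)<sk\rho$, whence
\[
\delta(V)\le\delta(W)+(r-s)k\rho<rk\rho.
\]
This contradiction proves the claim.

Let $V$ be good. By~(a), all columns lie in $V$ with probability $p^{-nk}(1+O(p^{-\eta_0}))$. By~(a) and~(b), the probability that they do so and one of the first $r$ columns lies in the span of the preceding ones is $O(p^{-nk-\eta_0})$. Summing over $V$, we see that the column space of $\vX$ is a good subspace with probability
\[
p^{-ck}\left(1+O(p^{-\eta_0})\right).
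\]

Put $\eta_1=\eta_0/(2n)$. The subspaces which are not good and satisfy $\mu(V)\le p^{-k+\eta_1}$ contribute
\[
O\left(p^{rk-\eta_0}p^{n(-k+\eta_1)}\right)=O\left(p^{-ck-\eta_0/2}\right).
\]
Finally, the subspaces with $\mu(V)>p^{-k+\eta_1}$ contribute $O(p^{-ck-\eta_2})$ for some $\eta_2>0$. Indeed, otherwise we take a sequence of counterexamples with $\eta_2\to0$, and a generic matrix in $\cA^{m\times n}$ with such a column space $V$. It satisfies
\[
\Gamma\le ck\rho,\qquad\sigma(V)\le(k-\eta_1)\rho,\qquad\rho\le1/(\vartheta+\eps),
\]
which contradicts Lemma~\ref{lem:matrix}. This proves~\eqref{eq:asymp}.

\subsection{Proofs of Theorem~\ref{thm:poly} and Corollary~\ref{cor:irred}}
A non-constant polynomial of degree at most $d$ takes each value at most $d$ times on $\Fp$. So Theorem~\ref{thm:poly} follows from Theorem~\ref{thm:sets}, applied with $\max\{1,\lfloor(2H+1)/d\rfloor\}$ in place of $H$ and $\eps/2$ in place of $\eps$.

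For Corollary~\ref{cor:irred}, we recall that the variety of all matrices of rank at most $r$ is irreducible of dimension $mn-ck$. The map $(x_{i,j})\mapsto(f_{i,j}(x_{i,j}))$ is finite and flat. Hence all components over $\overline{\mathbb Q}$ of the preimage of this variety have the same dimension $mn-ck$. Let $N$ be their number.

Take large primes $p$ which split completely in a number field over which all the components are defined. By the Bertini--Noether theorem and the Lang--Weil bound~\cite{LaWe}, the preimage has $(N+o(1))p^{mn-ck}$ points over $\Fp$. Only $O(p^{mn-ck-1})$ of them give rank less than $r$. Theorem~\ref{thm:poly} with $H=(p-1)/2$ now shows that $N=1$. The statement over $\Fp$ follows from the Bertini--Noether theorem.

\section{Further improvements and generalisations}

We have not optimised the constant $17$, and our argument does not give an explicit value of $\eta$.

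There are two visible losses on the way to Problem~\ref{prob:exact}. The first is the factor $1/2$ in Lemma~\ref{lem:slice}, which comes from fixing two coordinates at a time. Without it, the proof of Lemma~\ref{lem:matrix} would replace $\vartheta_1$ by $(m+n-2r-1)/(m+n-r-2)$. The second is the error $4t\iota$ in Lemma~\ref{lem:step}. Making it small takes $T$ free points, on which nothing is saved, and this is the source of the logarithm in $\Delta$.

The primality of the field enters through Lemma~\ref{lem:Lewko}. Over a general finite field Theorem~\ref{thm:sets} fails for entries from a subfield. It would be interesting to know whether subfields are the only obstruction.

\begin{thebibliography}{99}

\bibitem{AhmShp} O. Ahmadi and I. E. Shparlinski, `Distribution of matrices with restricted entries over finite fields', \emph{Indag. Math.}, \textbf{18} (2007), 327--337.

\bibitem{Arut} L. M. Arutyunyan, `On growth of the number of determinants with restricted entries', arXiv:1802.02111.

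\bibitem{BaBr} M. Bays and E. Breuillard, `Projective geometries arising from Elekes--Szab\'o problems', \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, \textbf{54} (2021), 627--681.

\bibitem{Beck} J. Beck, `On the lattice property of the plane and some problems of Dirac, Motzkin and Erd\H os in combinatorial geometry', \emph{Combinatorica}, \textbf{3} (1983), 281--297.

\bibitem{BlLi} V. Blomer and J. Li, `Correlations of values of random diagonal forms', arXiv:2211.02469.

\bibitem{CsSt} M. Cs\"ornyei and D. M. Stull, `Hyperplane incidences and distance sets in higher dimensions', arXiv:2609.38742.

\bibitem{ELS} D. El-Baz, M. Lee and A. Str\"ombergsson, `Effective equidistribution of primitive rational points on expanding horospheres', \emph{Preprint}, 2022.

\bibitem{Gan} S. Gan, `Exceptional set estimate in prime fields: dimension two implies higher dimensions', \emph{Discrete Analysis}, 2025:19.

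\bibitem{Hru} E. Hrushovski, `On pseudo-finite dimensions', \emph{Notre Dame J. Form. Log.}, \textbf{54} (2013), 463--495.

\bibitem{KPSV} D. Koh, T. Pham, C.-Y. Shen and L. A. Vinh, `On the determinants and permanents of matrices with restricted entries over prime fields', arXiv:1801.03432.

\bibitem{LaWe} S. Lang and A. Weil, `Number of points of varieties in finite fields', \emph{Amer. J. Math.}, \textbf{76} (1954), 819--827.

\bibitem{Lew} M. Lewko, `A Szemer\'edi--Trotter theorem in arbitrary fields', arXiv:2609.27023.

\bibitem{LMN} K. Luh, S. Meehan and H. H. Nguyen, `Some new results in random matrices over finite fields', arXiv:1907.02575.

\bibitem{MiXi} C. Miao and R. Xie, `The Szemer\'edi--Trotter estimate in finite field with its applications', arXiv:2609.35190.

\bibitem{MOS} A. Mohammadi, A. Ostafe and I. E. Shparlinski, `On some matrix counting problems', \emph{J. Lond. Math. Soc.}, \textbf{110} (2024). Statements are numbered as in the arXiv version.

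\bibitem{NgWo} H. H. Nguyen and M. M. Wood, `Random integral matrices: universality of surjectivity and the cokernel', arXiv:1806.00596.

\bibitem{RaTa} P. Raghavendra and N. Tan, `Approximating CSPs with global cardinality constraints using SDP hierarchies', \emph{Proc. 23rd ACM--SIAM Symp. on Discrete Algorithms}, 2012, 373--387.

\bibitem{ShkShp} I. D. Shkredov and I. E. Shparlinski, `On the determinants of matrices with elements from arbitrary sets', arXiv:2408.04350.

\bibitem{SoTo} J. Solymosi and Cs. D. T\'oth, `On distinct distances in homogeneous sets in the Euclidean space', arXiv:math/0503443.

\bibitem{Vinh} L. A. Vinh, `Distribution of determinant of matrices with restricted entries over finite fields', arXiv:0903.2508.

\end{thebibliography}

\end{document}
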